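\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ldimb}{\underline{\dim}_B}
\newcommand{\udimb}{\overline{\dim}_B}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

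\begin{document}

\title[Generic H\"older level sets on self-similar sets]
{The dimension of generic H\"older and Lipschitz level sets on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buczolich, Maga and V\'ertesy proved that if $F$ is a connected self-similar set and
$0<\alpha<1$, then almost all non-empty level sets of the generic $1$-H\"older-$\alpha$
function on $F$ have the same Hausdorff dimension $D_*(\alpha,F)$. We prove this for all
self-similar sets and all $0<\alpha\le1$, and we show that no level set has larger dimension.
Under the open set condition, or just weak separation, we also determine $D_*(\alpha,F)$:
it is a Legendre transform of the growth exponent of the combinatorial $p$-modulus of $F$.
Hence it is convex and continuous in $\alpha$. It also equals its lower box dimension
counterpart. For the Sierpi\'nski triangle the value is
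$\sup_{p\ge1}(\alpha(p-1)+\log_2\mathbf r_p)$, where $\mathbf r_p$ is the scaling factor
of the $p$-energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantity $D_*(\alpha,F)$, also called the H\"older thickness of the compact set $F$,
was defined by Buczolich, Maga and V\'ertesy \cite{BMV1}. It is the least number which bounds
the Hausdorff dimension of almost all level sets of the generic $1$-H\"older-$\alpha$ function
on $F$. By Theorem 3.5 of \cite{BMV1}, if $F$ is self-similar and connected and $0<\alpha<1$,
then this bound is attained at almost every level in the range. That theorem leaves open the
Lipschitz case, and it does not say what the dimension is. Even for the Sierpi\'nski
triangle $\Delta$, the later papers \cite{BMV2,BM,BMV3} give only estimates.
We deal with both questions.

Section \ref{sec:prel} contains the definitions, among them that of the exponent $\tau_F(p)$ of
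the combinatorial $p$-modulus. The results are stated in Section \ref{sec:main}.

In Section \ref{sec:every} we show that on any compact set $D_*(\alpha,F)$ bounds the dimension
of \emph{every} level set of the generic function. In Section \ref{sec:ae} we remove both
connectedness and the restriction $\alpha<1$ from Theorem 3.5 of \cite{BMV1}. As in that paper,
we insert small copies of a fixed function and use the Lebesgue density theorem. The new
ingredient is a covering lemma which finds room for these copies when $\alpha=1$.

Sections \ref{sec:lower}--\ref{sec:upper} are devoted to the formula
\[
D_*(\alpha,F)=\max\Big\{0,\ \sup_{p\ge1}\big(\alpha(p-1)+\tau_F(p)\big)\Big\},
\qquad 0\le\alpha\le1,
\]
for weakly separated self-similar sets. For the lower estimate we turn small level sets into
test functions for the modulus. For the upper estimate we modify a function scale by scale,
using in each cube a weight which is nearly optimal for some $p$. The main point is that $p$
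depends on the current slope in the cube. Large values of $p$ protect the H\"older condition
where the function is steep, and $p=1$ keeps the level sets small where it is flat.

In Section \ref{sec:ex} we evaluate the formula for $\Delta$, and we give two examples which
show the limits of our theorems.

For generic continuous functions the dimension of level sets was found by Balka, Buczolich and
Elekes \cite{BBE1,BBE2} in terms of the topological Hausdorff dimension $\dim_{tH}$.
In the H\"older case the closest work is \cite{BMV3}. It gives lower and upper estimates of
$D_*(\alpha,\Delta)$ which are asymptotically equal as $\alpha\to0+$. It also gives a better lower
estimate for the lower box dimension analogue $D_{\underline B*}(\alpha,\Delta)$ of \cite{BM},
and raises the possibility that the two quantities differ. We show that they are equal.

Combinatorial modulus is a standard tool in the study of conformal dimension, see Bourdon and
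Kleiner \cite{BK}. From that subject, in particular from Keith and Laakso \cite{KL} and Carrasco
Piaggio \cite{CP}, we borrow the ideas of passing to limits of magnifications and of multiplying
optimal weights across scales. There a single exponent $p$ is used throughout a construction.
Lemma \ref{lem:flat}, which we need for $\alpha=1$, is related to the flattening of Lipschitz
functions on sets of small width by Alberti, Cs\"ornyei and Preiss \cite{ACP}.
The $p$-energy on $\Delta$ is due to Herman, Peirone and Strichartz \cite{HPS}.

\section{Preliminaries}\label{sec:prel}

Throughout, $F\subset\R^d$ is non-empty and compact. We write $|A|$ for the diameter of $A$,
$B(x,\delta)$ for a closed ball, $\lambda$ for Lebesgue measure on $\R$, and $\cH^s$ and
$\cH^s_\infty$ for Hausdorff measure and content. The empty set has diameter and dimension $0$.

For $0<\alpha\le1$ a real function is $c$-H\"older-$\alpha$ if $|f(x)-f(y)|\le c|x-y|^\alpha$
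for all $x,y$. The $1$-H\"older-$\alpha$ functions on $F$ form the space $C_1^\alpha(F)$, which is
complete in the supremum norm $\|\cdot\|$. By $C_1^0(F)$ we mean the space of all continuous
functions on $F$. A property is \emph{generic} if it holds on a dense $G_\delta$ set.
Let $D_*^f(F)$ be the essential supremum of $r\mapsto\dim_Hf^{-1}(r)$.
The following known result can serve as the definition of $D_*(\alpha,F)$.

\begin{theorem}[{\cite[Theorem 3.3]{BMV1}} for $\alpha>0$, \cite{BBE1,BBE2} for $\alpha=0$]
\label{thm:known}
For $0\le\alpha\le1$ there is a number $D_*(\alpha,F)$ such that $D_*^f(F)=D_*(\alpha,F)$ for
the generic $f\in C_1^\alpha(F)$. Moreover, $D_*(0,F)=\max\{0,\dim_{tH}F-1\}$, and all level
sets of the generic continuous function have Hausdorff dimension at most $D_*(0,F)$.
\end{theorem}

By rescaling, similar sets have the same $D_*$. We will also use that for $0<\alpha\le 1$ the
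Lipschitz functions which are $c$-H\"older-$\alpha$ with some $c<1$ are dense in $C_1^\alpha(F)$.
This is immediate from \cite[Lemma 4.2]{BMV1}.

\begin{lemma}\label{lem:ext}
Let $0\le\alpha\le1$, let $X\subset Y\subset\R^d$ with $X$ compact, and let $f\in C_1^\alpha(Y)$.
If $g\in C_1^\alpha(X)$ and $|g-f|\le\eps$ on $X$, then $g$ has an extension in $C_1^\alpha(Y)$
with $|g-f|\le\eps$ on $Y$. If $Y$ is also compact, then the preimage of a dense $G_\delta$ set
under the restriction map $C_1^\alpha(Y)\to C_1^\alpha(X)$ is a dense $G_\delta$ set.
\end{lemma}

\begin{proof}
Extend $g$ by the theorem of McShane (or Tietze, if $\alpha=0$) and take
$\min\{f+\eps,\max\{g,f-\eps\}\}$. It follows that the restriction map is open. It is also
continuous, and the second statement follows.
\end{proof}

For $s,\kappa>0$ and a compact $X\subset F$ put
\[
E_{s,\kappa}(f,X)=\{r\in\R:\cH^s_\infty(X\cap f^{-1}(r))\ge\kappa\}.
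\]

\begin{lemma}\label{lem:usc}
The set $\{(f,r):r\in E_{s,\kappa}(f,X)\}$ is closed in $C_1^\alpha(F)\times\R$. Hence
$E_{s,\kappa}(f,X)$ is compact, and any open set containing it contains $E_{s,\kappa}(g,X)$ for
all $g$ close to $f$.
\end{lemma}

\begin{proof}
By compactness, an open cover of $X\cap f^{-1}(r)$ also covers $X\cap g^{-1}(r')$ if $(g,r')$
is close to $(f,r)$. For the second statement note that $E_{s,\kappa}(g,X)\subset g(X)$.
\end{proof}

The set $F$ is \emph{self-similar} if $F=\bigcup_i\varphi_i(F)$ for finitely many contracting
similarities $\varphi_i$. Let $q_{\min}$ be the smallest of their ratios. If $\Phi$ is a finite
composition of these maps and has ratio $q$, then $\Phi(F)$ is a \emph{copy of ratio $q$}. For
each $0<\delta\le1$ the copies of ratio in $(q_{\min}\delta,\delta]$ cover $F$. We call $F$
\emph{weakly separated} if the number of different such sets meeting a ball of radius $\delta$
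is bounded independently of $\delta$ and of the ball. This is a form of the weak separation
property, see \cite{Z}, and it follows from the open set condition.

For $k\ge0$ let $\cD_k$ be the family of closed dyadic cubes $Q$ of side $\ell(Q)=2^{-k}$.
Dyadic cubes will always have side at most $1$. The cube $aQ$ is concentric with $Q$ and has side
$a\ell(Q)$. We call $Q$ \emph{active} if $5Q$ meets $F$, and we denote by $\cD_k(F)$ the family of
active cubes in $\cD_k$.

\begin{definition}
Let $Q\in\cD_k$ and $n\ge1$. A \emph{$(Q,n)$-chain} is a sequence of distinct cubes of
$\cD_{k+n}(F)$ contained in $3Q$ such that consecutive cubes intersect, the first meets $Q$, and
the last meets $\partial(3Q)$. A function $\rho:\cD_{k+n}(F)\to[0,\infty)$ is
\emph{$(Q,n)$-admissible} if its sum over each $(Q,n)$-chain is at least $1$. For $p\ge1$ put
\[
\Mod_p(Q,n)=\min_{\rho\text{ admissible}}\sum_T\rho(T)^p,\qquad
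M_p(n)=\sup_Q\Mod_p(Q,n),
\]
where $Q$ runs over the dyadic cubes of all sizes. With $\log_20=-\infty$, set
\[
\tau_F(p)=\limsup_{n\to\infty}\frac{\log_2M_p(n)}n,\qquad
\cL(\alpha,F)=\max\Big\{0,\ \sup_{p\ge1}\big(\alpha(p-1)+\tau_F(p)\big)\Big\}.
\]
\end{definition}

We always take admissible functions to vanish on the cubes not contained in $3Q$.
A minimizer satisfies $\rho\le1$, so $\tau_F(p)\le\tau_F(1)$. Each chain has at least $2^n$
members, so the value $2^{-n}$ on $3Q$ is admissible and $\tau_F(p)\le d-p$. Thus on $[0,1]$
the function $\cL(\cdot,F)$ is at most $d-1$. As a supremum of affine functions it is convex and
lower semicontinuous, and therefore it is continuous on $[0,1]$. Moreover,
$\cL(0,F)=\max\{0,\tau_F(1)\}$.

\begin{lemma}\label{lem:chain}
Suppose that the union of a subfamily of $\cD_{k+n}(F)$ is connected, meets $Q\in\cD_k$, and is
not contained in the interior of $3Q$. Then the subfamily contains a $(Q,n)$-chain.
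\end{lemma}

\begin{proof}
Take a shortest sequence of its members, consecutive ones intersecting, which leads from $Q$ to
$\partial(3Q)$.
\end{proof}

Finally, let $Q_0=[0,1]^d$, and let $S_Q$ be the homothety of positive ratio taking $Q$ onto $Q_0$.
We denote by $\cM(F)$ the closure of $\{S_Q(F)\cap5Q_0:Q\text{ is active}\}$ in the Hausdorff
metric. This is a compact family of non-empty compact sets.

\section{Main Results}\label{sec:main}

The first theorem says that the essential supremum in the definition of $D_*$ is generically a
supremum.

\begin{theorem}\label{thm:every}
Let $F\subset\R^d$ be compact and $0<\alpha\le1$. Then the generic $f\in C_1^\alpha(F)$ satisfies
$\dim_Hf^{-1}(r)\le D_*(\alpha,F)$ for every $r\in\R$.
\end{theorem}

The next one extends Theorem 3.5 of \cite{BMV1}. Neither connectedness nor any separation is assumed.

\begin{theorem}\label{thm:ae}
Let $F\subset\R^d$ be self-similar and $0<\alpha\le1$. Then the generic $f\in C_1^\alpha(F)$ satisfies
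\[
\dim_Hf^{-1}(r)=D_*(\alpha,F)\quad\text{for a.e. }r\in f(F).
\]
\end{theorem}

For continuous functions the corresponding equality holds at all interior points of the range
\cite{BBE2}. Example \ref{ex:level} shows that this fails for every $\alpha>0$.

Now we turn to the value of $D_*(\alpha,F)$. Two estimates hold for all compact sets.

\begin{theorem}\label{thm:general}
Let $F\subset\R^d$ be compact and $0\le\alpha\le1$.
\begin{enumerate}[(i)]
\item The generic $f\in C_1^\alpha(F)$ satisfies $\ldimb f^{-1}(r)\le\cL(\alpha,F)$ for a.e.
$r\in\R$. In particular, $D_*(\alpha,F)\le\cL(\alpha,F)$.
\item $\cL(\alpha,F)\le\sup\{D_*(\alpha,X):X\in\cM(F)\}$.
\end{enumerate}
\end{theorem}

For weakly separated self-similar sets they match.

\begin{theorem}\label{thm:formula}
If $F\subset\R^d$ is a weakly separated self-similar set, then for every $0\le\alpha\le1$
\[
D_*(\alpha,F)=\max\Big\{0,\ \sup_{p\ge1}\big(\alpha(p-1)+\tau_F(p)\big)\Big\}.
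\]
\end{theorem}

Recall from \cite{BM} that $D_{\underline B*}(\alpha,F)$ is the generic value of the essential
supremum of $\ldimb f^{-1}(r)$. The above theorems and the properties of $\cL$ give the following.

\begin{corollary}
Let $F$ be a weakly separated self-similar set. Then $D_*(\cdot,F)$ is convex and continuous on
$[0,1]$. For $0<\alpha\le1$ we have $D_{\underline B*}(\alpha,F)=D_*(\alpha,F)$, and the generic
$f\in C_1^\alpha(F)$ satisfies
\[
\dim_Hf^{-1}(r)=\ldimb f^{-1}(r)=\cL(\alpha,F)\quad\text{for a.e. }r\in f(F).
\]
\end{corollary}

For general compact sets $D_*(\cdot,F)$ can jump \cite{BMV1,BMV2}. By Example \ref{ex:overlap},
Theorem \ref{thm:formula} is false without the separation assumption. We do not know whether
$D_*(\cdot,F)$ is convex for all self-similar sets.

Let $\Delta$ be the Sierpi\'nski triangle of side $1$ with corners $v_0,v_1,v_2$. The vertices and
sides of the $3^n$ triangles of level $n$ form a graph with vertex set $V_n$. Put
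\[
e_n(p)=\min\Big\{\sum_{\text{edges }xy}|g(x)-g(y)|^p:\ g:V_n\to\R,\ g(v_0)=0,\ g(v_1)=g(v_2)=1\Big\}
\]
and $\mathbf r_p=\limsup_ne_n(p)^{1/n}$. For $p>1$ this is the scaling factor of the $p$-energy of
\cite{HPS}.

\begin{theorem}\label{thm:sier}
For every $0\le\alpha\le1$ we have
$D_*(\alpha,\Delta)=\sup_{p\ge1}\big(\alpha(p-1)+\log_2\mathbf r_p\big)$.
\end{theorem}

We have no closed expression for $\mathbf r_p$ for general $p$. However, the classical value
$\mathbf r_2=3/5$ (see \cite{K}) already gives $D_*(\alpha,\Delta)\ge\alpha-\log_2(5/3)$. At
$\alpha=1$ this exceeds $0.26$, while the lower estimate of $D_*(1,\Delta)$ in \cite{BMV3} is below
$0.16$.

\section{Upper bound for every level set}\label{sec:every}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Fix $s>D_*(\alpha,F)$, $\kappa>0$ and disjoint non-empty compact sets $X_1,X_2\subset F$. Write
$E=E_{s,\kappa}$. By Lemma \ref{lem:usc} the set
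\[
\mathcal U=\{f\in C_1^\alpha(F):E(f,X_1)\cap E(f,X_2)=\emptyset\}
\]
is open. We show that it is dense.

By Theorem \ref{thm:known}, and multiplication by constants close to $1$, it suffices to approximate
a function $f$ which is $c$-H\"older-$\alpha$ with $c<1$ and has $\cH^s(f^{-1}(r))=0$ for a.e. $r$.
The compact null set $E(f,F)$ lies in a finite union $U$ of closed intervals with
$\lambda(U)<\eps$. Put $\phi(t)=\int_0^t\one_{\R\setminus U}$ and $g=\phi\circ f$. Then $g$ is
$c$-H\"older-$\alpha$ and $\|g-f\|<\eps$. The set $Z=\phi(U)$ is finite, and for $r\notin Z$ we have
$g^{-1}(r)=f^{-1}(t)$ with some $t\notin U$. Hence $E(g,F)\subset Z$.

Choose $t\notin Z-Z$ with $0<t<\min\{\eps,(1-c)\dist(X_1,X_2)^\alpha\}$. The function which equals
$g$ on $X_1$ and $g+t$ on $X_2$ is $1$-H\"older-$\alpha$. By Lemma \ref{lem:ext} it extends to some
$h\in C_1^\alpha(F)$ with $\|h-f\|<2\eps$. Since $E(h,X_1)\subset Z$ and $E(h,X_2)\subset Z+t$, we
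have $h\in\mathcal U$.

The generic $f$ belongs to all the sets $\mathcal U$ for which $s$ and $\kappa$ are rational and
$X_1,X_2$ are the intersections of $F$ with disjoint rational balls. Since $s>0$, a set of positive
$\cH^s$ measure has positive $\cH^s_\infty$ content in two disjoint rational balls. Hence
$\cH^s(f^{-1}(r))=0$ for all $r$ and all rational $s>D_*(\alpha,F)$.
\end{proof}

\section{Self-similar sets and almost every level set}\label{sec:ae}

In this section $F$ is self-similar and $|F|=1$. We begin with the covering lemma.

\begin{lemma}\label{lem:cover}
Let $0<\alpha\le1$, let $f:F\to\R$ be Lipschitz, and let $\theta,\eps\in(0,1)$. If $\alpha=1$, suppose
also that $f$ is $1$-Lipschitz and $\udimb F>1$. Then there are finitely many disjoint balls
$B(x_i,\delta_i)$ with $x_i\in F$ and $\delta_i<\eps$ such that
\[
\lambda(f(F)\setminus I)<\eps,\quad\text{where }
I=\bigcup_i\,[f(x_i)-\theta\delta_i^\alpha,f(x_i)+\theta\delta_i^\alpha].
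\]
\end{lemma}

\begin{proof}
If $\alpha<1$ and $f$ is $K$-Lipschitz, take $\delta<\eps$ with $3K\delta\le\theta\delta^\alpha$, a
maximal $3K\delta$-separated subset $\{f(x_i)\}$ of $f(F)$, and $\delta_i=\delta$.

Suppose that $\alpha=1$. As $\udimb F>1$, there are $N$ disjoint balls centered in $F$ with a common
radius $\eta_0<1$ such that $N\eta\ge12/(\eps\theta)$, where $\eta=q_{\min}\eta_0$. Mapping them
by a suitable composition of the similarities, we obtain the following.
\begin{equation}\label{eq:many}
\begin{gathered}
\text{For $z\in F$ and $0<\delta\le1$ there are $N$ disjoint balls}\\
\text{of radius $\eta\delta$ centered in $F\cap B(z,\delta)$.}
\end{gathered}
\end{equation}
Using a Borel right inverse of $f$, choose a measure $\mu$ on $F$ whose image under $f$ is
$\lambda|_{f(F)}$. Then $\mu(B(z,2\delta))\le4\delta$ for $z\in F$.

We start with no balls and add finitely many at a time. Denoting their union by $U$, we maintain
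\begin{equation}\label{eq:inv}
\mu(U)\le\frac\eps6\lambda(I).
\end{equation}
Note that always $\lambda(I)\le3$. Put $Z=f(F\setminus U)\setminus I$. The preimage of
$f(F)\setminus f(F\setminus U)$ lies in $U$, so
$\lambda(f(F)\setminus I)\le\lambda(Z)+\mu(U)\le\lambda(Z)+\eps/2$. If $\lambda(Z)<\eps/2$, we stop.

Otherwise, by the Vitali covering theorem, there are finitely many disjoint intervals
$[f(z)-2\delta,f(z)+2\delta]$ of total length at least $\eps/4$, which miss $I$ and satisfy
$z\in F$, $\delta<\eps$ and $B(z,2\delta)\cap U=\emptyset$. The balls $B(z,2\delta)$ are disjoint,
since $f$ is $1$-Lipschitz. By \eqref{eq:many} each of them contains a ball $B(x,\eta\delta)$ with
$x\in F\cap B(z,\delta)$ and
\[
\mu(B(x,\eta\delta))\le\frac{4\delta}N\le\frac\eps6\cdot2\theta\eta\delta.
\]
We add these balls to our family. The interval belonging to $B(x,\eta\delta)$ has length
$2\theta\eta\delta$ and lies in $[f(z)-2\delta,f(z)+2\delta]$. Hence \eqref{eq:inv} is preserved, and
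$\lambda(I)$ grows by at least $\theta\eta\eps/8$. So the process stops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
By Theorem \ref{thm:every} we may assume that $D_*(\alpha,F)>0$, and then also that $|F|=1$. If
$\alpha=1$, this implies $\udimb F\ge\dim_HF>1$, because almost all level sets of a Lipschitz
function have dimension at most $\max\{0,\dim_HF-1\}$ by \cite[Theorem 7.7]{M}.
Fix $0<s<D_*(\alpha,F)$ and put
\[
G(f)=\{r:\cH^s(f^{-1}(r))>0\}=\bigcup_{j\in\N}E_{s,1/j}(f,F).
\]
It suffices to prove that $\lambda(f(F)\setminus G(f))=0$ for the generic $f$.

The sets $\{f:\lambda(E_{s,1/j}(f,F))\ge1/j\}$ are closed by Lemma \ref{lem:usc}, and their union is
residual by Theorem \ref{thm:known}. So there are $\kappa>0$ and $f_0\in C_1^\alpha(F)$ such that
\begin{equation}\label{eq:ball}
\lambda(G(f))\ge\kappa\quad\text{for all $f\in C_1^\alpha(F)$ close to }f_0.
\end{equation}
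Let $\cG_n$ be the set of those $h\in C_1^\alpha(F)$ for which $h(F)$ can be covered, up to a set of
measure less than $2^{-n}$, by finitely many intervals $J$ with $0<\lambda(J)<2^{-n}$ and
$\lambda(J\cap G(h))\ge\kappa\lambda(J)/4$. If $h\in\bigcap_n\cG_n$, then by the Borel--Cantelli
lemma a.e. $r\in h(F)$ lies in arbitrarily short intervals of this kind. By the Lebesgue density
theorem $\lambda(h(F)\setminus G(h))=0$. It remains to show that the interior of $\cG_n$ is dense.

Let $f$ be Lipschitz and $c$-H\"older-$\alpha$ with $c<1$. Choose $0<\sigma<1/2$ with
$c+4(2\sigma)^\alpha\le1$. Apply Lemma \ref{lem:cover} with $\theta=(q_{\min}\sigma)^\alpha$ and a
small $\eps$. For each $i$ take a copy $\Phi_i(F)\ni x_i$ of ratio
$q_i\in(q_{\min}\sigma\delta_i,\sigma\delta_i]$, and define
\[
g(x)=f(x_i)+q_i^\alpha\big(f_0(\Phi_i^{-1}x)-f_0(\Phi_i^{-1}x_i)\big),\qquad x\in\Phi_i(F).
\]
On $\Phi_i(F)$ this function is $1$-H\"older-$\alpha$ and $|g-f|\le2q_i^\alpha$. If $x\in\Phi_i(F)$,
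$y\in\Phi_j(F)$ and $i\ne j$, then $|x-y|\ge(\delta_i+\delta_j)/2$. Hence $q_i,q_j\le2\sigma|x-y|$ and
\[
|g(x)-g(y)|\le c|x-y|^\alpha+2q_i^\alpha+2q_j^\alpha\le|x-y|^\alpha.
\]
By Lemma \ref{lem:ext} we can extend $g$ to an element of $C_1^\alpha(F)$ with
$\|g-f\|\le2\eps^\alpha$.

Put $J_i=[f(x_i)-2q_i^\alpha,f(x_i)+2q_i^\alpha]$. Let $h\in C_1^\alpha(F)$ be close enough to $g$.
Then $\|h-f\|\le3\eps^\alpha$, $h(\Phi_i(F))\subset J_i$, and \eqref{eq:ball} applies to each function
$q_i^{-\alpha}(h\circ\Phi_i-f(x_i))+f_0(\Phi_i^{-1}x_i)$. Therefore
$\lambda(J_i\cap G(h))\ge\kappa q_i^\alpha=\kappa\lambda(J_i)/4$. Since
$\theta\delta_i^\alpha\le q_i^\alpha$, the intervals $J_i$ cover $f(F)$ up to measure $\eps$.
Finally, $h(F)$ lies in the $3\eps^\alpha$-neighborhood of the compact set $f(F)$, and the measure of
this neighborhood tends to $\lambda(f(F))$ as $\eps\to0$. So for small $\eps$ all these $h$ belong
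to $\cG_n$.
\end{proof}

\section{Lower bound for $D_*(\alpha,F)$}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
Fix $s>\sup_{X\in\cM(F)}D_*(\alpha,X)$. If $\alpha>0$, fix $0<\beta<\alpha$ and $n_0\ge2$ such that
\begin{equation}\label{eq:n0}
2\sqrt d\,3^d\sum_{j\ge n_0}2^{-j(\alpha-\beta)}\le1.
\end{equation}
If $\alpha=0$, let $n_0=2$.

\emph{Step 1: one limit set.} Let $X\in\cM(F)$. The function $\phi(x)=\min\{1,\dist(x,Q_0)\}$ belongs
to $C_1^\alpha(\R^d)$. By Theorem \ref{thm:every} (or Theorem \ref{thm:known}, if $\alpha=0$) and
Lemma \ref{lem:ext} there is $f\in C_1^\alpha(\R^d)$ with $|f-\phi|\le1/4$ and
$\cH^s(X\cap f^{-1}(r))=0$ for all $r$.

For each $r\in[1/4,3/4]$ the compact set $X\cap f^{-1}(r)$ lies in the interior of the union of a
finite family $\cC(r)$ of dyadic cubes of side at most $2^{-n_0}$ with
$\sum_{R\in\cC(r)}\ell(R)^s\le1$. This family also covers all points $x$ for which $\dist(x,X)$ and
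$|f(x)-r|$ are small enough. By the compactness of $[1/4,3/4]$ we may therefore assume that
$r\mapsto\cC(r)$ is a step function, and that for some $\eta_X\in(0,1)$ each $\cC(r)$ covers
$\{x:f(x)=r,\ \dist(x,X)\le\eta_X\}$. Put
\[
a(R)=2\lambda\{r\in[1/4,3/4]\cap f(R):R\in\cC(r)\}.
\]
This function has finite support, $a(R)\le2\sqrt d\,\ell(R)^\alpha$, and $\sum_Ra(R)\ell(R)^s\le1$.
If a continuum $H$ in the $\eta_X$-neighborhood of $X$ meets $Q_0$ and $\partial(3Q_0)$, then
$f(H)\supset[1/4,3/4]$, and so $\sum_{R\cap H\ne\emptyset}a(R)\ge1$.

\emph{Step 2: all cubes.} The compact space $\cM(F)$ is covered by finitely many balls with centers
$X$ and radii $\eta_X/2$. Transferring the corresponding functions $a$ by the maps $S_Q$, we find
$N\in\N$ and $\eta>0$ with the following property. For every active $Q$ there is a function
$a_Q\ge0$, supported on finitely many dyadic cubes $R$ of side $2^{-j(R)}\ell(Q)$ with
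$n_0\le j(R)\le N$, such that
\begin{equation}\label{eq:aQ}
a_Q(R)\le2\sqrt d\,2^{-j(R)\alpha},\qquad\sum_Ra_Q(R)2^{-j(R)s}\le1,\qquad
\sum_{R\cap H\ne\emptyset}a_Q(R)\ge1.
\end{equation}
The last inequality holds for each continuum $H\subset3Q$ which meets $Q$ and $\partial(3Q)$ and lies
in the $\eta\ell(Q)$-neighborhood of $F$. Increasing $N$, we assume that $3\sqrt d\,2^{-N}<\eta$.

\emph{Step 3: iteration.} Put $A=3^d2^{dN}$. We show by induction on $n$ that every dyadic $Q$ has a
$(Q,n)$-admissible function $\rho_{Q,n}$ with
\begin{equation}\label{eq:ind}
\sum_T\rho_{Q,n}(T)\le A2^{ns}\quad\text{and, if $\alpha>0$,}\quad
\max_T\rho_{Q,n}(T)\le A2^{-n\beta}.
\end{equation}
If $Q$ is not active, there are no chains and we take $0$. If $n\le N$, we take $1$ on the cubes
in $3Q$. Otherwise, on the cubes in $3Q$, we put
\[
\rho_{Q,n}=\sum_Ra_Q(R)\,\rho_{R,n-j(R)}.
\]
The union $H$ of a $(Q,n)$-chain is a continuum to which \eqref{eq:aQ} applies. It is not contained
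in any of the cubes $3R$, as $n_0\ge2$. So by Lemma \ref{lem:chain} the chain contains an
$(R,n-j(R))$-chain whenever $R$ meets $H$. Thus $\rho_{Q,n}$ is admissible. The first estimate in
\eqref{eq:ind} follows from the second one in \eqref{eq:aQ}. For given $T$ and $j$, at most $3^d$
cubes $R$ satisfy $j(R)=j$ and $T\subset3R$. Hence for $\alpha>0$, by \eqref{eq:n0},
\[
\rho_{Q,n}(T)\le\sum_{j\ge n_0}3^d\cdot2\sqrt d\,2^{-j\alpha}A2^{-(n-j)\beta}\le A2^{-n\beta}.
\]

For $\alpha>0$, \eqref{eq:ind} gives $M_p(n)\le A^p2^{n(s-\beta(p-1))}$, that is,
$\beta(p-1)+\tau_F(p)\le s$ for all $p\ge1$. Letting $\beta\to\alpha$ we get $\cL(\alpha,F)\le s$. For
$\alpha=0$ it gives $\tau_F(1)\le s$, and so $\cL(0,F)\le s$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $F$ is a weakly separated self-similar set and $0\le\alpha\le1$, then
$D_*(\alpha,F)\ge\cL(\alpha,F)$.
\end{proposition}

\begin{proof}
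Each set $S_Q(F)\cap5Q_0$ is covered by a bounded number of sets $\Psi(F)$, where $\Psi$ is a
similarity with ratio in $[q_{\min},1]$ and $\Psi(F)$ meets $5Q_0$. These similarities form a compact
family. Hence each $X\in\cM(F)$ is contained in a finite union $Y=\bigcup_i\Psi_i(F)$ of sets similar
to $F$. By Theorem \ref{thm:known} and Lemma \ref{lem:ext}, the restrictions of the generic
$f\in C_1^\alpha(Y)$ satisfy
\[
D_*(\alpha,X)=D_*^f(X)\le\max_iD_*^f(\Psi_i(F))=D_*(\alpha,F).
\]
Now apply Theorem \ref{thm:general}(ii).
\end{proof}

\section{Weights and an approximation lemma}\label{sec:weights}

In this section we prepare one step of the construction used for the upper bound. All paths are
rectifiable, and integrals along them are taken with respect to arc length.

\begin{definition}
Let $Q$ be a dyadic cube. A \emph{$Q$-weight} is a bounded Borel function $u:\R^d\to[0,\infty)$ which
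vanishes outside $3Q$ and satisfies $\int_\Gamma u\ge|x-y|$ for every path $\Gamma$ in $3Q$ from a
point $x\in Q$ to a point $y\in\partial(3Q)$. For a dyadic cube $T$ we put $u^*(T)=\sup_{3T}u$.
\end{definition}

For example, $\one_{3Q}$ is a $Q$-weight. If $Q\in\cD_k$ and $n\ge2$, then $u^*(T)>0$ for at most
$4^d2^{nd}$ cubes $T\in\cD_{k+n}$, and if one of these cubes is active, then so is $Q$.

\begin{lemma}\label{lem:refine}
Let $f:\R^d\to\R$ be Lipschitz, and let $u_Q$, $Q\in\cD_k$, be uniformly bounded $Q$-weights. Then
there is a Lipschitz function $g:\R^d\to\R$ such that $\|g-f\|\le2\sqrt d\,2^{-k}\Lip f$ and, for
every dyadic cube $T$,
\[
\Lip(g|_{3T})\le\max_{Q\in\cD_k}\Lip(f|_{3Q})\,u_Q^*(T).
\]
\end{lemma}

\begin{proof}
Put $w=\max_Q\Lip(f|_{3Q})u_Q$ and $g(y)=\inf\big(f(x)+\int_\Gamma w\big)$, where the infimum is
over all $x\in\R^d$ and all paths $\Gamma$ from $x$ to $y$. Constant paths show that $g\le f$.

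Given $\Gamma$, let $x_0=x$. Having defined $x_i$, choose $Q_i\in\cD_k$ containing it, and let
$x_{i+1}$ be the next point of $\Gamma$ on $\partial(3Q_i)$, if there is one. The integral of $w$
between these points is at least $\Lip(f|_{3Q_i})|x_{i+1}-x_i|\ge f(x_{i+1})-f(x_i)$. The process
stops at some $x_l$, and $y\in3Q_l$. Hence
$f(x)+\int_\Gamma w\ge f(x_l)\ge f(y)-2\sqrt d\,2^{-k}\Lip f$. This proves the first estimate.
Appending a segment to a path shows that $\Lip(g|_{3T})\le\sup_{3T}w$, which is the second one.
\end{proof}

\begin{lemma}\label{lem:pweight}
Let $p\ge1$ and $t>\tau_F(p)$. If $n$ is large enough, then for every $k$ and $Q\in\cD_k$ there is a
$Q$-weight $u\le2^{2n}$ with
\[
\sum_{T\in\cD_{k+n}(F)}u^*(T)^p\le2^{n(p+t)}.
\]
\end{lemma}

\begin{proof}
Let $\rho\le1$ attain $\Mod_p(Q,n-3)$. It is defined on cubes $R$ of side $\delta=2^{-(k+n-3)}$. Let
$\Omega$ be the set of points whose distance from $F$ in the maximum norm exceeds $\delta$. Put
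\[
u=2\sqrt d\,2^{n-3}\,\one_{3Q}\cdot\Big(\one_\Omega+\sum_R\rho(R)\one_{3R}\Big).
\]
Let $\Gamma$ be a path in $3Q$ from $x\in Q$ to $y\in\partial(3Q)$. If it meets a dyadic cube $R$ of
side $\delta$, then it has length at least $\delta$ in $3R$. If such an $R$ is not active, then
$3R\subset\Omega$. If all of them are active, they contain a chain by Lemma \ref{lem:chain}. In both
cases $\int_\Gamma u\ge2\sqrt d\,2^{-k}\ge|x-y|$. So $u$ is a $Q$-weight.

If $T\in\cD_{k+n}(F)$, then every point of $3T$ is within $4\ell(T)=\delta/2$ of $F$ in the maximum
norm, so $3T$ misses $\Omega$. Each $3T$ meets a bounded number of the cubes $3R$, and conversely.
Hence $u\le C2^n$ and $\sum_Tu^*(T)^p\le C2^{np}M_p(n-3)$, where $C$ depends only on $d$ and $p$.
\end{proof}

These weights can increase the slope of a function by a large factor. For $\alpha=1$ we also need
weights which hardly exceed $1$. The idea is that a path which is almost straight and close to $F$ at
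most scales must run in a small set, while any other path has length to spare.

\begin{lemma}\label{lem:flat}
Let $t>\max\{0,\tau_F(1)\}$. There are $\gamma>0$ and $m\in\N$ with the following property. If $n$ is
a large enough multiple of $m$, then for every $k$ and $Q\in\cD_k$ there is a $Q$-weight
$u\le1+2^{-\gamma n}$ such that $u^*(T)\le2^{-\gamma n}$ for all but at most $2^{n(t+1)}$ cubes
$T\in\cD_{k+n}(F)$.
\end{lemma}

\begin{proof}
We take $\ell(Q)$ as the unit of length, so that $k=0$. Fix $t_0>\max\{0,\tau_F(1)\}$ and $\kappa>0$
with $t_0+4d\kappa<t$. Let $m$ be large, and put $\xi=2^{-m}$, $\eps=\xi^3/4$ and $n=mN$. Constants
$C$ depend only on $d$.

\emph{Step 1: subdivision of paths.} Let $c(A)$ denote the distance between the endpoints of a path
$A$. A path with $c\ge\xi^j$ can be split into a largest possible number of consecutive subpaths with
$c\ge\xi^j$. By maximality, each piece $A$ is covered by the open balls of radius $\xi^j$ around its
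two endpoints. These balls intersect, since $A$ is connected. Thus
\begin{equation}\label{eq:arc}
\xi^j\le c(A)<2\xi^j,\qquad|A|<4\xi^j.
\end{equation}
We call these pieces $j$-arcs. Given a path $\Gamma$ in $3Q$ from $Q$ to $\partial(3Q)$, we split it
into $0$-arcs, each of these into $1$-arcs (its children), and so on down to $N$-arcs.

For $j<N$, call a $j$-arc $A$ \emph{bent} if its children $A'$ satisfy
$\sum c(A')\ge(1+\eps)c(A)$. Call it \emph{porous} if it is not bent and contains a point farther than
$8d\xi^{j+1}$ from $F$. Otherwise call it \emph{regular}. Let $e(A)$ be the unit vector pointing from
the first endpoint of $A$ to the second. If $A$ is not bent, then
\[
\sum c(A')|e(A')-e(A)|^2=2\Big(\sum c(A')-c(A)\Big)<\xi^{j+3}.
\]
Together with \eqref{eq:arc} and $\sum c(A')<4\xi^j$ this gives
\begin{equation}\label{eq:straight}
\begin{gathered}
|e(A')-e(A)|<\xi\text{ for every child $A'$, and}\\
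\text{$A$ lies within $5\xi^{j+1}$ of a line of direction $e(A)$.}
\end{gathered}
\end{equation}

\emph{Step 2: the exceptional set.} Call a point $z$ \emph{exceptional} if for some $\Gamma$ it lies on
an $N$-arc $A_N$ such that at most $2\kappa N$ of its ancestors $A_0,\dots,A_{N-1}$ are not regular.
We claim that, for a suitable $m$ and all large $N$, the exceptional points can be covered by at most
$5^{-d}2^{n(t+1)}$ cubes of $\cD_n$.

To such a $z$ we assign nested cubes $P_j\in\cD_{mj}$ containing $z$ and cubes $E_j\in\cD_m$ containing
$e(A_j)$, for $0\le j\le N$. There are at most $C\xi^{-d}$ possibilities for $(P_0,E_0)$. Given
$(P_j,E_j)$, there are at most $C\xi^{-2d}$ possibilities for $(P_{j+1},E_{j+1})$. We show that at most
$C\xi^{-(t_0+1)}$ of them can occur with a regular $A_j$.

Let $a$ be the least integer with $2^a\ge4d$, and split $P_j$ into $2^{ad}$ equal cubes $P$. There are
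at most $M_1(m-2a)$ chains for $(P,m-2a)$ no two of which share a cube, and $M_1(m-2a)\le\xi^{-t_0}$
for large $m$. By Menger's theorem there is a family $\cC(P)$ of at most $\xi^{-t_0}$ cubes of side
$2^a\xi^{j+1}$ which contains a member of each $(P,m-2a)$-chain. We fix these families independently
of $z$ and $\Gamma$.

If $A_j$ is regular, then all dyadic cubes of side $2^a\xi^{j+1}$ meeting it are active. It meets a
cube $P\ni z$, and $|A_j|\ge\xi^j>|3P|$. By Lemma \ref{lem:chain} it meets some $R\in\cC(P)$. Given
$P_j$, there are at most $C\xi^{-t_0}$ possibilities for $R$. Fix a unit vector $e\in E_j$ depending
only on $E_j$. By \eqref{eq:arc} and \eqref{eq:straight}, the point $z$ is within $C\xi^{j+1}$ of the
line of direction $e$ through the center of $R$. This leaves at most $C/\xi$ possibilities for
$P_{j+1}$. By \eqref{eq:straight} there are at most $C$ possibilities for $E_{j+1}$. This gives the
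bound $C\xi^{-(t_0+1)}$.

The set of indices $j$ with regular $A_j$ can be chosen in at most $2^N$ ways. Hence the number of
possible cubes $P_N$ is at most
\[
C\xi^{-d}(2C)^N\xi^{-N(t_0+1+4d\kappa)}.
\]
Fix $m$ so large that also $2C<\xi^{-(t-t_0-4d\kappa)}$. The claim follows.

\emph{Step 3: the weight.} Let $W$ be the union of those cubes $3T$, $T\in\cD_n(F)$, which contain no
exceptional point. By Step 2, at most $2^{n(t+1)}$ cubes $T\in\cD_n(F)$ are left out. Put
\[
\theta=(1+\eps)^{-\kappa N},\qquad\theta'=(1-\xi/4)^{\kappa N},\qquad
u_0=\theta\one_W+\one_{\R^d\setminus W}.
\]
It suffices to prove that
\begin{equation}\label{eq:u0}
\int_{A_0}u_0\ge(1-\theta')c(A_0)\quad\text{for every $0$-arc }A_0.
\end{equation}
Indeed, then $u=\one_{3Q}u_0/(1-\theta')$ is a $Q$-weight. It has the required properties with a
small $\gamma$, since $\theta$ and $\theta'$ decay exponentially in $n$.

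Give $A_0$ the mass $\mu(A_0)=c(A_0)$, and divide the mass of each arc among its children in
proportion to $c$. The ratio $\mu/c$ never increases from an arc to its child, and it is divided by at
least $1+\eps$ if the arc is bent. So an $N$-arc $A$ satisfies $\int_Au_0\ge\mu(A)$ if it misses $W$,
and also if it has at least $\kappa N$ bent ancestors. Any other $N$-arc meets $W$ and has more than
$\kappa N$ porous ancestors, because $W$ has no exceptional points. We estimate the total mass of
these remaining arcs.

All points of $W$ are within $4\sqrt d\,\xi^N$ of $F$. Hence, by \eqref{eq:arc}, a porous $j$-arc has
a child which misses $W$. This child gets at least the fraction $\xi/4$ of the mass, since the arc is
not bent. Let $\pi(A)$ be the number of porous proper ancestors of $A$. It follows that the sum of
$\mu(A)(1-\xi/4)^{-\pi(A)}$ over the $j$-arcs $A$ which descend from $A_0$ and meet $W$ does not
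increase with $j$. So the remaining $N$-arcs have total mass at most $\theta'c(A_0)$. This proves
\eqref{eq:u0}.
\end{proof}

\section{Upper bound for $D_*(\alpha,F)$}\label{sec:upper}

\begin{proposition}\label{prop:approx}
Let $0<\alpha\le1$, $s>\cL(\alpha,F)$ and $K,\eps>0$, and let $f:\R^d\to\R$ be $K$-Lipschitz. Then
there are $k>1/\eps$ and a Lipschitz function $g:\R^d\to\R$ such that $\|g-f\|<\eps$ and
\begin{equation}\label{eq:osc}
\sum_{T\in\cD_k}|g(T\cap F)|<2^{ks}.
\end{equation}
Moreover, $g-f$ is $\eps$-H\"older-$\alpha$ if $\alpha<1$, and $g$ is $(K+\eps)$-Lipschitz if
$\alpha=1$.
\end{proposition}

First we deduce the remaining general theorems from it.

\begin{proof}[Proof of Theorems \ref{thm:general}(i) and \ref{thm:formula} based on Proposition
\ref{prop:approx}]
Let $s>\cL(\alpha,F)$. The functions $g\in C_1^\alpha(F)$ which satisfy \eqref{eq:osc} for some
$k\ge i$ form an open set $\cG_i$. If $\alpha>0$, we apply the proposition to extensions, with the same
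Lipschitz constant, of Lipschitz functions which are $c$-H\"older-$\alpha$ on $F$ with $c<1$. This
shows that $\cG_i$ is dense. If $\alpha=0$, we apply it to all Lipschitz functions, with an exponent
$\beta>0$ for which $\cL(\beta,F)<s$, and reach the same conclusion.

Let $g\in\bigcap_i\cG_i$, and let $N_k(r)$ be the number of cubes of $\cD_k$ meeting $g^{-1}(r)$. Then
$\int N_k(r)\,dr<2^{ks}$ for infinitely many $k$. By Fatou's lemma $\liminf_k2^{-ks}N_k(r)<\infty$, and
hence $\ldimb g^{-1}(r)\le s$, for a.e. $r$. Letting $s$ decrease to $\cL(\alpha,F)$ along a sequence,
we obtain Theorem \ref{thm:general}(i). With Proposition \ref{prop:lower} this gives Theorem
\ref{thm:formula}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Put $b=d+2$. Fix $t>\cL(\alpha,F)$ and $\kappa>0$ with $t+2\kappa b<s$. We will apply Lemma
\ref{lem:refine} $J$ times, going $n$ dyadic levels deeper each time. The number $J$ will not depend
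on $n$, and $n$ will be large.

\emph{Step 1: the available weights.} If $\alpha<1$, put $\Lambda=2^{n(1-\alpha)}$ and
$P=d/(1-\alpha)$. If $\alpha=1$, take $\gamma$ and $m$ from Lemma \ref{lem:flat}, applied to some
$t_1\in(\cL(1,F),t)$, let $n$ be a multiple of $m$, and put $\Lambda=1+2^{-\gamma n}$ and
$P=\max\{1,d/\gamma\}$. In both cases $2^{n(1-\alpha)}\le\Lambda\le2^n$. For $Q\in\cD_k$ we say that a
$Q$-weight $u$ is \emph{$p$-good} if $u\le2^{2n}$ and
\begin{equation}\label{eq:good}
\sum_{T\in\cD_{k+n}(F)}\big(u^*(T)/\Lambda\big)^p\le2^{n(t+\alpha)}.
\end{equation}
For fixed $p\ge1$ and large $n$ every $Q$ has a $p$-good weight. This is Lemma \ref{lem:pweight} with
$t-\alpha(p-1)>\tau_F(p)$ in place of $t$.

For large $n$ every $Q$ also has a $P$-good weight with $u\le\Lambda$. If $\alpha<1$, we take
$\one_{3Q}$, for which the sum in \eqref{eq:good} is at most $4^d$. If $\alpha=1$, we take the weight
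of Lemma \ref{lem:flat}, for which it is at most $2^{n(t_1+1)}+4^d$.

\emph{Step 2: the construction.} For $x\ge0$ set
\[
p(x)=\max\{1,P-\kappa\lfloor x/b\rfloor\},\qquad\psi(x)=\int_0^xp,\qquad B=\int_0^\infty(p-1)<\infty.
\]
The function $p(x)$ takes finitely many values, and none of these objects depends on $n$. Fix $J\in\N$
with
\begin{equation}\label{eq:J}
J(s-t-2\kappa b)>B+d.
\end{equation}
Put $k_j=(j+1)n$. We define functions $f_0=f,f_1,\dots,f_J$ such that
\begin{equation}\label{eq:h}
h_j(Q):=\frac{\Lip(f_j|_{3Q})}{K\Lambda^j}\le1\quad\text{for every }Q\in\cD_{k_j}.
\end{equation}
This holds for $j=0$. Given $f_j$, we choose a weight $u_Q$ for each $Q\in\cD_{k_j}$. If $Q$ is not
active or $h_j(Q)=0$, let $u_Q=\one_{3Q}$. Otherwise write $h_j(Q)=2^{-nx}$ and let $u_Q$ be
$p(x)$-good. If $x<b$, then $p(x)=P$, and in this case we also require $u_Q\le\Lambda$. Lemma
\ref{lem:refine} gives $f_{j+1}$ with
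\begin{equation}\label{eq:rec}
h_{j+1}(T)\le\max_Qh_j(Q)v_Q(T),\qquad\text{where }v_Q(T)=u_Q^*(T)/\Lambda.
\end{equation}
For each $Q$ either $v_Q\le1$, or $h_j(Q)\le2^{-nb}$ and $v_Q\le2^{2n}$. So \eqref{eq:h} holds for
$j+1$. We put $g=f_J$ and $k=k_J$.

\emph{Step 3: the sum of the oscillations.} Define an increasing function $V$ on $[0,1]$ by $V(0)=0$
and $V(2^{-nx})=2^{-n\psi(x)}$. Put
\[
\Sigma_j=\sum_{Q\in\cD_{k_j}(F)}V(h_j(Q)).
\]
Then $\Sigma_0\le C2^{nd}$. Here and below $C$ does not depend on $n$.

Suppose that $Q$ is active, $h_j(Q)=2^{-nx}$ and $v_Q(T)=2^{-ny}$. We have seen that $y\ge-2$ and
$x+y\ge0$. If $y\le d$, then $p$ differs from $p(x)$ by at most $\kappa$ between $x$ and $x+y$, so
$\psi(x+y)\ge\psi(x)+p(x)y-\kappa b$. If $y>d$, then $\psi(x+y)\ge\psi(x)+d$. In both cases
\[
V\big(h_j(Q)v_Q(T)\big)\le V(h_j(Q))\big(2^{n\kappa b}v_Q(T)^{p(x)}+2^{-nd}\big).
\]
We sum this over the active $T$ with $v_Q(T)>0$, of which there are at most $4^d2^{nd}$, and use
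\eqref{eq:good}. For active $T$ only active cubes $Q$ contribute to \eqref{eq:rec}. Hence, for large
$n$,
\[
\Sigma_{j+1}\le\big(2^{n(t+\alpha+\kappa b)}+4^d\big)\Sigma_j\le2^{n(t+\alpha+2\kappa b)}\Sigma_j.
\]
Since $\psi(x)\le x+B$, we have $h\le2^{nB}V(h)$ on $[0,1]$. Also $\Lambda^J\le2\cdot2^{nJ(1-\alpha)}$
for large $n$. Therefore
\[
\sum_{T\in\cD_k}|g(T\cap F)|\le\sqrt d\,2^{-k}K\Lambda^J2^{nB}\Sigma_J
\le C2^{n(B+d)+nJ(t+2\kappa b)}.
\]
By \eqref{eq:J} this is less than $2^{nJs}\le2^{ks}$ for large $n$, which is \eqref{eq:osc}.

\emph{Step 4: the size of $g-f$.} By \eqref{eq:h} we have $\Lip f_j\le K\Lambda^j$. So by Lemma
\ref{lem:refine} the functions $\phi_j=f_{j+1}-f_j$ satisfy
\[
\|\phi_j\|\le C2^{-(j+1)n}\Lambda^j\le C2^{-n},\qquad\Lip\phi_j\le2K\Lambda^{j+1}.
\]
As $J$ is fixed, $\|g-f\|\to0$ when $n\to\infty$. If $\alpha=1$, then $\Lip g\le K\Lambda^J\to K$. If
$\alpha<1$, then the H\"older-$\alpha$ constant of $\phi_j$ is at most
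\[
(2\|\phi_j\|)^{1-\alpha}(\Lip\phi_j)^\alpha\le C2^{-(j+1)n(1-\alpha)}\Lambda^{j+\alpha}
=C2^{-n(1-\alpha)^2},
\]
which tends to $0$. So all the requirements hold for large $n$.
\end{proof}

\section{Computation for the Sierpi\'nski triangle and two examples}\label{sec:ex}

We use the well-known fact that the geodesic and Euclidean metrics of $\Delta$ are comparable. In its
discrete form, any $x,y\in V_l$ are joined by a path of at most $C2^l|x-y|$ edges of level $l$.

\begin{proof}[Proof of Theorem \ref{thm:sier}]
The set $\Delta$ satisfies the open set condition, and $\mathbf r_1=1$ since $1\le e_n(1)\le2$. By
Theorem \ref{thm:formula} it suffices to show that $\tau_\Delta(p)=\log_2\mathbf r_p$. This will follow
from the estimates $M_p(n+3)\le Ce_n(p)$ and $e_{n+2}(p)\le CM_p(n)$ for large $n$, where constants
depend only on $p$.

Let $Q\in\cD_k$ and $l=k+3+n$. Put $g=0$ on $V_{k+3}\cap2Q$ and $g=1$ on the rest of $V_{k+3}$. We
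extend $g$ to $V_l$ in each triangle of level $k+3$. If its three vertices have the same value, we use
a constant. In the other triangles, of which there are at most $C$, we use a copy of $g_n$ or $1-g_n$,
where $g_n$ attains $e_n(p)$. Then the sum of $|g(x)-g(y)|^p$ over the edges of level $l$ is at most
$Ce_n(p)$.

For $T\in\cD_l(\Delta)$ in $3Q$ let $v_T$ be a point of $V_l$ nearest to $T$. Let $\rho(T)$ be the sum
of $|g(x)-g(y)|$ over the edges of level $l$ within distance $C_12^{-l}$ of $T$. For a large enough
absolute constant $C_1$ we have $|g(v_T)-g(v_{T'})|\le\rho(T)$ whenever $T$ and $T'$ intersect. The
function $g$ equals $0$ in $\frac32Q$ and $1$ outside $\frac52Q$. So for large $n$ the value $g(v_T)$
goes from $0$ to $1$ along each $(Q,n+3)$-chain, and $\rho$ is admissible. By bounded overlap
$\sum_T\rho(T)^p\le Ce_n(p)$. This is the first estimate.

Next let $Q\in\cD_2$ contain $v_0$. Then $v_1,v_2\notin3Q$. Let $\rho$ attain $\Mod_p(Q,n)$. For each
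$v\in V_{n+2}$ choose $T_v\in\cD_{n+2}$ containing it. Put $g(v_0)=0$. For $v\ne v_0$ let $g(v)$ be the
minimum of $1$ and of the sums of $\rho$ over all sequences of active cubes, consecutive ones
intersecting, from $T_{v_0}$ to $T_v$. By Lemma \ref{lem:chain}, $g(v_1)=g(v_2)=1$. An edge $xy$ of
level $n+2$ is a segment in $\Delta$, so the cubes of $\cD_{n+2}$ meeting it are active, and
$|g(x)-g(y)|$ is at most the sum of $\rho$ over them. Each edge meets a bounded number of cubes, and
conversely. Hence $e_{n+2}(p)\le C\sum_T\rho(T)^p$, which is the second estimate.
\end{proof}

\begin{example}\label{ex:level}
In Theorem \ref{thm:ae} one cannot replace ``a.e. $r\in f(F)$'' by ``every interior point of $f(F)$''.
Let $0<\alpha\le1$. Then $D_*(\alpha,\Delta)>0$ by \cite[Theorem 3.2]{BMV2}. We show that nevertheless
the generic $f\in C_1^\alpha(\Delta)$ has $\dim_Hf^{-1}(r)=0$ for a residual set of levels $r$. By
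Lemma \ref{lem:usc} the pairs $(f,r)$ with $\dim_Hf^{-1}(r)=0$ form a $G_\delta$ set. By the
Kuratowski--Ulam theorem it is enough to see that it is dense.

Given $f$, $r$ and $0<\eps<1$, choose $n$ with $2^{-n\alpha}<\eps$. Let $\sigma(x)=\dist(x,V_n)$ on the
triangles of level $n$ which meet $\{f\ge r\}$, and $\sigma(x)=-\dist(x,V_n)$ on the others. This
function is $1$-Lipschitz in the geodesic metric, so it is $C$-H\"older-$\alpha$ on $\Delta$. Put
$\phi(t)=\operatorname{sgn}(t)\max\{|t|-\eps,0\}$ and
\[
g=r+(1-\eps)\phi(f-r)+\eps\sigma/C\in C_1^\alpha(\Delta).
\]
The last two terms never have opposite signs, so $g^{-1}(r)\subset V_n$. Also $g\to f$ as $\eps\to0$.
\end{example}

\begin{example}\label{ex:overlap}
Weak separation cannot be omitted from Theorem \ref{thm:formula}. Choose $\vartheta$ such that $1$,
$\log11/\log10$ and $\vartheta$ are linearly independent over $\mathbb Q$, and put
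$\zeta=e^{2\pi i\vartheta}/11$. Let $F\subset\mathbb C=\R^2$ be the self-similar set given by the maps
$z/10$, $\zeta z$ and $(z+9)/10$. Then $\udimb F\le\log3/\log10<1$. So every Lipschitz function $g$
satisfies \eqref{eq:osc} for all $s>0$ and all large $k$. As in Section \ref{sec:upper}, this gives
$D_*(\alpha,F)=0$ for every $\alpha$.

On the other hand, $F$ contains the points $10^{-j}\zeta^l$ with $j,l\ge0$. By Kronecker's theorem the
positive powers of $\zeta$ are dense in the torus $(\mathbb C\setminus\{0\})/10^{\mathbb Z}$. Hence
$\dist(z,F)/|z|\to0$ as $z\to0$. Given $n$, take $Q=[0,2^{-k}]^2$ with $k$ large. Then all cubes of
$\cD_{k+n}$ in $3Q$ are active, so there are $2^n$ chains no two of which share a cube. Thus
$\tau_F(1)\ge1$, and $\cL(\alpha,F)=1$ for every $\alpha$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACP} G. Alberti, M. Cs\"ornyei and D. Preiss, \emph{Differentiability of Lipschitz functions,
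structure of null sets, and other problems}, Proceedings of the International Congress of
Mathematicians (Hyderabad, 2010), Vol. III, 1379--1394.

\bibitem{BBE1} R. Balka, Z. Buczolich and M. Elekes, \emph{A new fractal dimension: the topological
Hausdorff dimension}, Adv. Math. \textbf{274} (2015), 881--927.

\bibitem{BBE2} R. Balka, Z. Buczolich and M. Elekes, \emph{Topological Hausdorff dimension and level
sets of generic continuous functions on fractals}, Chaos Solitons Fractals \textbf{45} (2012),
1579--1589.

\bibitem{BK} M. Bourdon and B. Kleiner, \emph{Combinatorial modulus, the combinatorial Loewner
property, and Coxeter groups}, Groups Geom. Dyn. \textbf{7} (2013), 39--107.

\bibitem{BM} Z. Buczolich and B. Maga, \emph{Box dimension of generic H\"older level sets}, Indag.
Math. (2024), arXiv:2306.04790.

\bibitem{BMV1} Z. Buczolich, B. Maga and G. V\'ertesy, \emph{Generic H\"older level sets on fractals},
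arXiv:2110.04515.

\bibitem{BMV2} Z. Buczolich, B. Maga and G. V\'ertesy, \emph{Generic H\"older level sets and fractal
conductivity}, arXiv:2111.06724.

\bibitem{BMV3} Z. Buczolich, B. Maga and G. V\'ertesy, \emph{Better estimates of H\"older thickness of
fractals}, J. Fractal Geom., doi:10.4171/JFG/174, arXiv:2312.04659.

\bibitem{CP} M. Carrasco Piaggio, \emph{On the conformal gauge of a compact metric space}, Ann. Sci.
\'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 495--548.

\bibitem{HPS} P. E. Herman, R. Peirone and R. S. Strichartz, \emph{$p$-energy and $p$-harmonic
functions on Sierpinski gasket type fractals}, Potential Anal. \textbf{20} (2004), 125--148.

\bibitem{KL} S. Keith and T. Laakso, \emph{Conformal Assouad dimension and modulus}, Geom. Funct. Anal.
\textbf{14} (2004), 1278--1321.

\bibitem{K} J. Kigami, \emph{Analysis on Fractals}, Cambridge University Press, 2001.

\bibitem{M} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University
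Press, 1995.

\bibitem{Z} M. P. W. Zerner, \emph{Weak separation properties for self-similar sets}, Proc. Amer. Math.
Soc. \textbf{124} (1996), 3529--3539.

\end{thebibliography}

\end{document}
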